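\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\At}[1]{\langle #1\rangle}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}

\title{On the Memory of Generalised Reachability Games\\ with Target Sets of Size Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in generalised reachability games with $k$ target sets of size at most two, the worst-case memory of the player who avoids the targets is $\Theta(k)$. This settles up to a constant factor a question of Fijalkow and Horn, for which the best bounds were $6$ and $\binom{k}{\lfloor k/2\rfloor}$. For the player who visits the targets, we show that the worst-case memory is $3^{k/3}$ up to a polynomial factor.
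\end{abstract}

\section{Introduction}

In a generalised reachability game, Eve and Adam move a token in a finite graph. Eve wants to visit each of $k$ target sets at least once, and Adam wants one of them to stay unvisited. These objectives are among the simplest for which a player must remember something about the past. A strategy is implemented by a finite machine reading the play, and it is natural to ask how many states this machine needs.

Fijalkow and Horn~\cite{FH} answered this question at both extremes. If the targets are arbitrary sets, then in the worst case Eve needs $2^k-1$ states and Adam needs $\binom{k}{\lfloor k/2\rfloor}$. If the targets are singletons, these numbers drop to $k$ and $2$.

Targets of size two have resisted analysis. Fijalkow and Horn showed that Eve may need $2^{\lfloor k/2\rfloor+1}-1$ states. For Adam they gave an example, following an idea of L\"oding, that needs four states, and they left his memory open. Both their paper and the later one by Bose et al.~\cite{Bose} ask whether four states always suffice. Neider~\cite{Neider} recently refuted this with two games, found with computer help, that need five and six states. To our knowledge, the literature contains no lower bound above $6$ and no upper bound below the one for arbitrary targets.

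In this paper we approach the problem with an idea from automata minimisation. Casares, Idir, Kuperberg, Mascle and Prakash~\cite{CIKMP} minimise history-deterministic generalised coB\"uchi automata by \emph{superposition}. They take the safe components of the automaton of Abu Radi and Kupferman~\cite{AK}, assign a colour to each, and lay them all on the same set of states. The automaton then no longer records which component is being followed. Adam's objective is also a disjunction of conditions of the form ``avoid this colour'', so one may hope to treat his memory in the same way.

\subsection*{Contributions}

We show that Adam can always win with $O(k)$ states when he wins at all (Theorem~\ref{thm:upper}), and that he may need $\lfloor k/2\rfloor$ states (Theorem~\ref{thm:lower}). We also show that Eve's worst-case memory lies between $3^{\lfloor k/3\rfloor}$ and $k^2\,3^{k/3}$ (Theorem~\ref{thm:eve}). Table~\ref{tab} compares these results with earlier ones.

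\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l||c|c|}
\hline
\textbf{Target sets} & \textbf{Adam} & \textbf{Eve}\\
\hline\hline
Size $1$~\cite{FH} & $2$ & $k$\\
\hline
Size $\le 2$, earlier~\cite{FH,Neider} & from $6$ to $\binom{k}{\lfloor k/2\rfloor}$ & from $2^{\lfloor k/2\rfloor+1}-1$ to $2^k-1$\\
\hline
Size $\le 2$, this paper & $\Theta(k)$ & $3^{k/3}\cdot k^{O(1)}$\\
\hline
Arbitrary size~\cite{FH} & $\binom{k}{\lfloor k/2\rfloor}$ & $2^k-1$\\
\hline
\end{tabular}
\caption{Worst-case number of memory states with $k$ target sets.}
\label{tab}
\end{table}

Most of the work goes into the upper bound for Adam. We first derive quadratically many new targets, each with its own safe region. This step extends the comparison of attractors that Fijalkow and Horn use for singletons, and their reduction of the one-player case to 2-SAT. We then superpose the safe regions on linearly many states.

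What we take from~\cite{CIKMP} is this plan; none of its theorems is used. There, the components can be tried in turn, because finitely many mistakes are harmless. Here a single mistake can lose the game, so one state must serve all of its safe regions at once. The principle that a chain of nested safety conditions needs only one state comes from Colcombet, Fijalkow and Horn~\cite{CFH}.

\paragraph{The measure of memory.}
As in~\cite{FH,Bose,Neider}, the memory may depend on the game and is updated on edges. Our lower bounds therefore also hold for memories that read only vertices or colours. Our upper bounds do not depend on the size of the graph. The complexity of deciding the winner is a separate question and is not the subject of this paper.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$.

\subsection{Games}

A \emph{game} consists of a finite directed graph on a set $V$ of vertices, a partition of $V$ between Eve and Adam, an initial vertex $s$, and \emph{targets} $F_1,\dots,F_k\subseteq V$. Every vertex has a successor. A \emph{play} is an infinite path, in which the owner of the current vertex chooses the next one. Eve wins a play if it meets every target, and Adam wins otherwise.

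Throughout the paper, $k\ge1$ and $1\le|F_i|\le2$ for all $i$. Targets may overlap. We let $n=|F_1\cup\dots\cup F_k|\le 2k$ be the number of \emph{target vertices}.

\subsection{Memory}

A \emph{controller} for a player has a finite set of states and two functions. The first maps a state and an edge to the next state. The second maps a state and a vertex of the player to a successor of that vertex. A controller with an initial state defines a strategy. A player \emph{wins with $m$ states} if some such strategy with at most $m$ states wins all plays from $s$. When describing a controller, we specify the two functions only where they are used.

\subsection{Attractors and safe regions}

The \emph{attractor} $\At{X}$ of $X\subseteq V$ is the set of vertices from which Eve can force a visit to $X$. She can do so without memory. We have $X\subseteq\At X$ and $\At\emptyset=\emptyset$, and
\[X\subseteq\At Y\iff\At X\subseteq\At Y.\]
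The complement of $\At X$ is the \emph{safe region} of $X$. Each vertex of Adam in this region has a successor in it, and each vertex of Eve in it has all its successors in it. Thus, once the play is outside $\At X$, Adam can \emph{stay outside} $\At X$ without memory.

We write $X\parallel Y$ if $\At X$ and $\At Y$ are incomparable for inclusion.

\section{First properties and examples}

\subsection{A central example}

The following games will give the lower bound for Adam in Section~\ref{sec:lower}.

\begin{example}\label{ex:ladder}
For $m\ge1$, the game $\G_m$ has the $2m$ targets $\{a_i,u_i\}$ and $\{b_i,v_i\}$, for $i\in[m]$. The initial vertex is $a_0$. Adam owns $g_1,\dots,g_m$, and Eve owns the other vertices.

Writing $b_{m+1}=v_0$, the first part of the graph has the edges
\[a_{i-1}\to a_i\quad(1\le i<m),\qquad a_{i-1}\to b_{i+1},\ \ b_i\to b_{i+1}\quad(1\le i\le m),\qquad a_m\to v_0.\]
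The vertices $a_m$ and $b_1$ are unreachable. In this part Eve chooses some $j\in[m]$ and follows the path $\pi_j=a_0\cdots a_{j-1}\,b_{j+1}\cdots b_m\,v_0$, which misses $a_j$ and $b_j$.

The second part has a loop on $v_m$ and the edges
\begin{gather*}
v_i\to v_{i+1},\ \ v_i\to u_{i+1}\quad(0\le i<m),\qquad u_i\to u_{i+1}\quad(1\le i<m),\\
u_i\to g_i,\ \ g_i\to u_1,\ \ g_i\to v_i\quad(1\le i\le m).
\end{gather*}

Adam wins $\G_m$. After $\pi_j$, it suffices for him to prevent the visit of one of $u_j$ and $v_j$. Eve begins with $v_0\cdots v_t\,u_{t+1}$ for some $t$, as otherwise she never visits $u_j$. If $t\ge j$, Adam always moves from $g_i$ to $v_i$. Indices then never decrease, and $u_j$ is missed. If $t<j$, he always moves to $u_1$, and $v_j$ is missed.
\end{example}

\subsection{Derivable clauses}

A \emph{clause} is a set of at most two target vertices. For clauses $P$ and $Q$, let
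\[P\sqcap Q=(P\cup Q)\cap\At P\cap\At Q .\]
Then $\At{P\sqcap Q}\subseteq\At P\cap\At Q$. If $P\parallel Q$, each of the two clauses has a vertex outside the attractor of the other. In this case $P\sqcap Q$ is a clause, which we call the \emph{resolvent} of $P$ and $Q$, by analogy with resolution for 2-CNF formulas. A clause is \emph{derivable} if it is a target or the resolvent of two derivable clauses. In Example~\ref{ex:ladder}, the resolvent of $\{a_j,u_j\}$ and $\{b_j,v_j\}$ is $\{a_j,b_j\}$.

\begin{remark}\label{rmk:meet}
If $P$ and $Q$ are derivable, then $P\sqcap Q$ contains a derivable clause. We can take $P$ if $\At P\subseteq\At Q$, take $Q$ if $\At Q\subseteq\At P$, and take the resolvent otherwise.
\end{remark}

\begin{lemma}\label{lem:miss}
For every derivable clause $E$, some target is disjoint from $\At E\setminus E$.
\end{lemma}

\begin{proof}
If $E$ is a target, take $E$. If $E=P\sqcap Q$, induction gives a target $F$ with $F\cap\At P\subseteq P$. Then $F\cap\At E\subseteq P\cap\At P\cap\At Q\subseteq E$.
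\end{proof}

\subsection{From clauses to strategies}

A \emph{position} is a pair $(U,x)$, where $x$ is the current vertex and $U$ is the set of vertices regarded as visited before. Adam wins a play from $(U,x)$ if some target is disjoint from both $U$ and the play. The position is an \emph{entry} into a clause $E$ if
\[U\subseteq\At E\setminus E\qquad\text{and}\qquad x\notin\At E.\]

\begin{lemma}[Waiting]\label{lem:wait}
Let $P\parallel Q$ be derivable, and let $Z$ be an attractor containing $P\sqcap Q$. Let $(U,x)$ satisfy $U\subseteq(\At P\cap\At Q)\setminus(P\sqcap Q)$ and $x\notin Z$. Suppose that Adam stays outside $Z$ as long as the play is in $\At P\cap\At Q$.
\begin{enumerate}
\item If the play remains in $\At P\cap\At Q$ forever, then Adam wins it.
\item Otherwise, let $(U',x')$ be the first position with $x'\notin\At P\cap\At Q$, possibly $(U,x)$ itself. Then $U'\subseteq\At P\cap\At Q$. This position is an entry into $P$ if $x'\notin\At P$, and into $Q$ if $x'\notin\At Q$.
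\end{enumerate}
\end{lemma}

\begin{proof}
Until the play leaves $\At P\cap\At Q$, all visited vertices lie in $(\At P\cap\At Q)\setminus(P\sqcap Q)$. This set is disjoint from $P\cup Q$. This gives the second item, and Lemma~\ref{lem:miss} applied to $P$ gives the first.
\end{proof}

A controller for Adam \emph{serves} a clause $E$ if, for every $x\notin\At E$, it has a state from which it wins from all entries $(U,x)$ into $E$. For a set $\E$ of clauses, $\cost(\E)$ is the least number of states of a controller serving all of them. We write $\cost(E)$ for $\cost(\{E\})$. If $s\notin\At E$, then $(\emptyset,s)$ is an entry into $E$, so Adam wins with $\cost(E)$ states.

\begin{lemma}\label{lem:cost}
Every target has cost at most $1$, and $\cost(\E\cup\E')\le\cost(\E)+\cost(\E')$. If $P,Q\in\E$ are derivable and $P\parallel Q$, then $\cost(\E\cup\{P\sqcap Q\})\le\cost(\E)+1$.
\end{lemma}

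\begin{proof}
For a target $F$, stay outside $\At F$. For a union, take the disjoint union of two controllers. For a resolvent, add one state that waits as in Lemma~\ref{lem:wait} with $Z=\At{P\sqcap Q}$. On reaching $x'$, it passes to the state that serves $P$ or $Q$ at $x'$. If $x'=x$, we start directly in that state.
\end{proof}

\begin{proposition}\label{prop:char}
Eve wins if $s\in\At E$ for all derivable clauses $E$, and Adam wins otherwise.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cost}, derivable clauses have finite cost. This proves the second assertion.

For the first, list the derivable clauses by non-decreasing size of their attractors. For a non-empty $J\subseteq[k]$, let $F_J=\bigcup_{i\in J}F_i$, and let $E_J$ be the first clause of the list contained in $F_J$. Then
\begin{equation}\label{eq:least}
\At{E_J}\subseteq\At D\qquad\text{for every derivable }D\subseteq F_J.
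\end{equation}
Indeed, Remark~\ref{rmk:meet} gives a derivable clause in $F_J$ whose attractor is contained in $\At{E_J}\cap\At D$, and this attractor cannot be smaller than $\At{E_J}$.

Call $J$ \emph{saturated} if $E_{J\cup\{i\}}\neq E_J$ for all $i\notin J$. Every non-empty $J$ is contained in a saturated set $\widehat J$ with $E_{\widehat J}=E_J$. Eve uses the saturated sets as states, starting with $[k]$. In state $J$, the current vertex will belong to $\At{E_J}$, and $J$ will contain the indices of all unvisited targets.

In state $J$, she forces a visit to some $x\in E_J$, which may be immediate at the start of the play. Let $J'=\{i\in J\mid x\notin F_i\}$. If $J'$ is empty, she has won. Otherwise she passes to state $\widehat{J'}$, and the invariant is preserved by~\eqref{eq:least}. As $F_{J'}\subseteq F_J\setminus\{x\}$, the clause $E_{J'}$ comes strictly after $E_J$ in the list. So she wins after finitely many changes of state.
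\end{proof}

\section{Linear memory for Adam}

There are $O(n^2)$ clauses, so Lemma~\ref{lem:cost} and Proposition~\ref{prop:char} already give Adam a strategy with $O(n^2)$ states. This strategy remembers both vertices of a clause. In this section we prove our main result, which removes one factor $n$.

\begin{theorem}\label{thm:upper}
If Adam wins a game with $k$ targets of size at most two and $n$ target vertices, then he wins with $44n+9\le 88k+9$ states.
\end{theorem}

In Section~\ref{sec:tame} we introduce tame derivations, whose attractors can be placed in an $n\times n$ grid. In Section~\ref{sec:super} we superpose all safe regions of a tame derivation on $6n$ states. In Section~\ref{sec:general} we show that a bounded number of tame derivations always suffices.

\subsection{Tame derivations}\label{sec:tame}

An \emph{oriented clause} is a pair $E=(l(E),r(E))$ of distinct elements, where $r(E)$ is a target vertex and $l(E)$ is a target vertex or a new symbol $\bot$. It stands for the clause $\{l(E),r(E)\}\setminus\{\bot\}$. The symbol $\bot$ is not a vertex, but we agree that the condition $\bot\in\At X$ always holds.

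A \emph{seed} is a vertex $u$ such that the clause $\{u\}$ is derivable and has cost at most $14n+3$. A \emph{derivation} is a finite binary tree labelled by oriented clauses, subject to two conditions.
\begin{itemize}
\item Every leaf is a target of size two, except that the leftmost leaf may be $(\bot,u)$ for a seed $u$.
\item Every internal node $E=(a,b)$ has a left child $P(E)=(a,c)$ and a right child $Q(E)=(d,b)$ such that
\begin{equation}\label{eq:step}
a\in\At{Q(E)},\qquad c\notin\At{Q(E)},\qquad b\in\At{P(E)},\qquad d\notin\At{P(E)}.
\end{equation}
\end{itemize}
Thus $E$ is the resolvent of its children, and attractors strictly increase from the root to the leaves. We apply the notation for clauses to nodes, although different nodes may have the same label. A node is \emph{proper} if it does not contain $\bot$. Improper nodes occur only on the leftmost branch, and the children of a proper node are proper.

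Two nodes $D,E$ form a \emph{left clash} if $l(D)\notin\At E$ and $l(E)\notin\At D$. They form a \emph{right clash} if $r(D)\notin\At E$ and $r(E)\notin\At D$. Three nodes, not necessarily distinct, form a \emph{blocked triple} if no vertex of their union belongs to all three attractors. A derivation is \emph{tame} if it has no clash and no blocked triple. The mirror image of a tame derivation without $\bot$ is tame.

\begin{lemma}[Coordinates]\label{lem:coord}
Let $\T$ be the set of proper nodes of a tame derivation. There are maps $p,q\colon\T\to[n]$ such that, for all $D,E\in\T$:
\begin{enumerate}
\item if $p(D)\le p(E)$ then $l(D)\in\At E$, and if $q(D)\le q(E)$ then $r(D)\in\At E$;
\item $\At D\subseteq\At E$ if and only if $p(D)\le p(E)$ and $q(D)\le q(E)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:coord}.

\subsection{Superposing safe regions: tame case}\label{sec:super}

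We fix a tame derivation and $\T,p,q$ as in Lemma~\ref{lem:coord}, whose two items we use freely. The set $\T$ may be large, but its size does not appear in the following bound.

\begin{proposition}[Superposition]\label{prop:super}
For every $\E\subseteq\T$, we have $\cost(\E)\le6n+|\E|$.
\end{proposition}

An entry $(U,x)$ into $E\in\T$ is \emph{guarded} by $S\in\T$ if $S\parallel E$ and $U\subseteq\At S$. It is \emph{left-guarded} if $p(S)<p(E)$, in which case $q(S)>q(E)$. Otherwise both inequalities are reversed, and it is \emph{right-guarded}. Applied to two nodes of $\T$, Lemma~\ref{lem:wait} produces guarded entries.

We build at most $3n$ states for left-guarded entries. Exchanging $l$ with $r$, $p$ with $q$, and $P$ with $Q$ gives at most $3n$ further states for right-guarded entries.

\paragraph{Groups.}
For $E\in\T$, let
\[g(E)=\max\{p(W)\mid W\in\T,\ p(W)<p(E),\ q(W)\ge q(E)\},\]
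with $\max\emptyset=0$. The \emph{interval} of $E$ is $I(E)=\{g(E)+1,\dots,p(E)\}$. It depends only on $\At E$. The \emph{group} of an interval $I$ is the set of nodes $E$ with $I(E)=I$.

All nodes of a group have the same value of $p$. Hence their attractors form a chain, and $l(D)\in\At E$ for all $D,E$ in the group. In each non-empty group we fix a node $H_I$ with the largest attractor.

\begin{lemma}\label{lem:laminar}
There are fewer than $2n$ non-empty groups.
\end{lemma}

\begin{proof}
A family of non-empty subsets of $[n]$ that are pairwise nested or disjoint has at most $2n-1$ members. So it suffices to exclude $g(D)<g(E)<p(D)<p(E)$. Suppose that these inequalities hold, and let $W$ attain the maximum defining $g(E)$. As $g(D)<p(W)<p(D)$, the definition of $g(D)$ gives $q(W)<q(D)$. Hence $q(E)<q(D)$. But then the definition of $g(E)$ gives $g(E)\ge p(D)$, a contradiction.
\end{proof}

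\begin{lemma}\label{lem:guard}
Let $(U,x)$ be a left-guarded entry into $E$. Then $l(D)\notin U$ for every $D$ in the group of $I(E)$.
\end{lemma}

\begin{proof}
Let $S$ be the guard, so that $1\le p(S)\le g(E)=g(D)$. If $q(S)\ge q(D)$, let $W=S$. Otherwise let $W$ attain the maximum defining $g(D)$. In both cases $\At S\subseteq\At W$, $q(D)\le q(W)$ and $p(W)<p(D)$. Thus $r(D)\in\At W$ and $D\not\subseteq\At W$, so $l(D)\notin\At W$. Finally, $U\subseteq\At S\subseteq\At W$.
\end{proof}

\paragraph{Corners and flat nodes.}
The \emph{column} of a vertex $b$ is the set of nodes $E\in\T$ with $r(E)=b$. The attractors in a column form a chain, since two of its nodes with $p(D)\le p(E)$ satisfy $D\subseteq\At E$. If $\At E$ is not the largest in this chain, let $N(E)$ be a node of the column with the next larger attractor. We choose it to depend only on $b$ and $\At E$.

A node $E$ is a \emph{corner} if $N(E)$ exists and $H_{I(E)}\not\subseteq\At{N(E)}$. It is \emph{flat} otherwise. All corners of a column will share one state, and so will all flat nodes of a group.

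\begin{lemma}\label{lem:corner}
Let $E$ be a corner, $H=H_{I(E)}$ and $N=N(E)$. Then $H\parallel N$, both $\At H$ and $\At N$ strictly contain $\At E$, and $H\sqcap N=\{l(H),r(E)\}\subseteq\At E$.
\end{lemma}

\begin{proof}
We have $r(N)\in\At E$ and $N\not\subseteq\At E$, so $l(N)\notin\At E$. Hence $p(N)>p(E)=p(H)$ and $\At N\not\subseteq\At H$. As $E$ is a corner, $H\parallel N$. Both attractors contain $\At E$, strictly since they are incomparable. The vertices $l(H)$ and $r(N)=r(E)$ lie in $\At E$, hence in $H\sqcap N$. Incomparability then forces $r(H)\notin\At N$ and $l(N)\notin\At H$.
\end{proof}

Let $\M_I$ be the least set that contains the flat nodes of the group of $I$ and contains $Q(D)$ whenever it contains an internal node $D$.

\begin{lemma}\label{lem:flat}
Every internal node $D\in\M_I$ satisfies $\At{H_I}\subseteq\At{P(D)}\cap\At{Q(D)}$. The attractors of the nodes in $\M_I$ form a chain.
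\end{lemma}

\begin{proof}
Write $H=H_I$. First let $D$ be a flat internal node of the group. Its right child is in its column and has a larger attractor. So $N(D)$ exists, and $\At H\subseteq\At{N(D)}\subseteq\At{Q(D)}$. Also $l(H)\in\At D\subseteq\At{P(D)}$. If $r(H)\notin\At{P(D)}$, then $q(P(D))<q(H)$, so $r(P(D))\in\At H\subseteq\At{Q(D)}$. This contradicts~\eqref{eq:step}. Hence $\At H\subseteq\At{P(D)}$.

Any other node $D\in\M_I$ is an iterated right child of such a node. Therefore $\At H\subseteq\At D$ and $r(D)\in\At H$. This completes the first assertion, and shows that $\At D$ contains all attractors of the group. If $D,D'$ are two such nodes with $p(D)\le p(D')$, then $l(D)\in\At{D'}$ and $r(D)\in\At H\subseteq\At{D'}$. So $\At D\subseteq\At{D'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
For a left-guarded entry $(U,x)$ into $E$, we describe a behaviour with the following property.
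\begin{quote}
$(*)$ Either the play remains in one state forever and Adam wins it, or it reaches, possibly at once, a guarded entry into a node whose attractor strictly contains $\At E$.
\end{quote}
In the second case, the new node and its guard will be determined by the state and the last edge, or by $E$ and $x$ if this happens at once. The controller then starts the behaviour for the new entry, within the same update. Since attractors grow strictly, this happens finitely often, and Adam wins. Let $I=I(E)$.

\medskip\noindent\emph{Case 1: $E$ is a corner.}
Let $H=H_I$ and $N=N(E)$. We have $U\subseteq\At E\subseteq\At H\cap\At N$. By Lemmas~\ref{lem:guard} and~\ref{lem:corner}, $U$ is disjoint from $H\sqcap N$. Adam waits as in Lemma~\ref{lem:wait}, for the clauses $H,N$ and with $Z=\At E$. This gives $(*)$.

He needs to remember only $b=r(E)$. Indeed, while he waits, the current vertex $y$ lies in $\At N\setminus\At E$. So $\At E$ is the largest attractor of the column of $b$ that does not contain $y$. From $b$ and $y$ he thus recovers $\At E$, $I$, $H$ and $N$. This case uses at most $n$ states.

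\medskip\noindent\emph{Case 2: $E$ is flat.}
Adam remembers only $I$. At a vertex $y$, he stays outside the largest attractor of a node of $\M_I$ that does not contain $y$. By Lemma~\ref{lem:flat}, the play never returns to an attractor of $\M_I$ that it has left.

Consider a position $(U',x')$ that is either the entry $(U,x)$ or is reached along an edge $(y,x')$ in this state. At the entry, we call all internal nodes of $\M_I$ \emph{open}. At a later position, an internal node $D\in\M_I$ is open if $y\in\At{Q(D)}$. If some open node $D$ satisfies $x'\notin\At{P(D)}$, Adam picks one and switches to $P(D)$, with guard $Q(D)$. Otherwise he keeps his state.

We claim that each of these positions satisfies:
\begin{itemize}
\item[(a)] $x'\notin\At E$ and $r(E)\notin U'$;
\item[(b)] $l(D)\notin U'$ for all $D\in\M_I$;
\item[(c)] $U'\subseteq\At{P(D)}\cap\At{Q(D)}$ for all open $D$;
\item[(d)] every internal $D\in\M_I$ with $x'\in\At{Q(D)}$ is open.
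\end{itemize}
At the entry, (a) and (d) hold by definition. Item~(c) follows from $U\subseteq\At E\subseteq\At{H_I}$ and Lemma~\ref{lem:flat}. Item~(b) follows from Lemma~\ref{lem:guard} for nodes of the group. For a right child $Q(D)$ it follows from~(c), because $l(Q(D))\notin\At{P(D)}$.

Suppose that the claim holds at $(U',x')$ and that Adam keeps his state. By~(d), every internal $D\in\M_I$ satisfies
\begin{equation}\label{eq:obey}
x'\in\At{Q(D)}\ \Longrightarrow\ x'\in\At{P(D)}.
\end{equation}
Consider the next position $(U'\cup\{x'\},x'')$. Items~(a) and~(d) hold there because the play does not return to attractors of $\M_I$. A node that is open there satisfies $x'\in\At{Q(D)}$, so it was open before, and (c) follows from~\eqref{eq:obey}. For~(b), the left vertices of the group lie in $\At E$, so they differ from $x'$. A vertex $l(Q(D))$ lies in $\At{Q(D)}\setminus\At{P(D)}$, so it differs from $x'$ by~\eqref{eq:obey}. The claim is proved.

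Suppose that Adam switches to $P(D)$ at $(U',x')$. Then $U'$ avoids $l(P(D))=l(D)$ by~(b), and it avoids $r(P(D))$ by~(c) and~\eqref{eq:step}. Together with~(c), this shows that $(U',x')$ is an entry into $P(D)$ guarded by $Q(D)$. Moreover $\At E\subseteq\At{P(D)}\cap\At{Q(D)}\subsetneq\At{P(D)}$.

Suppose that he never switches. Follow right children from $E$ down to a leaf $D\in\M_I$. This leaf is a target, and $r(D)=r(E)$. By~(a) and~(b), it is never visited. This gives $(*)$, and this case uses fewer than $2n$ states by Lemma~\ref{lem:laminar}.

\medskip
Together with the mirror construction, we have at most $6n$ states that win from all guarded entries. It remains to serve unguarded entries, for which we add one state for each $E\in\E$. If $E$ is a leaf, this state stays outside $\At E$. Otherwise it waits as in Lemma~\ref{lem:wait} for $P(E)$ and $Q(E)$, with $Z=\At E$. Then Adam wins or reaches a guarded entry.
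\end{proof}

Improper nodes add only a linear amount.

\begin{lemma}\label{lem:improper}
Every set $\E$ of nodes of a tame derivation has cost at most $22n+3+|\E|$.
\end{lemma}

\begin{proof}
If there are improper nodes, they form the leftmost branch $(\bot,u_0),\dots,(\bot,u_t)$, where $u_0$ is a seed. Their attractors are distinct, so $t<n$. We serve $\{u_0\}$ with $14n+3$ states. By Proposition~\ref{prop:super}, we serve the proper nodes of $\E$ and the $t$ right children along this branch with $6n+|\E|+t$ states. The rest of the branch consists of $t$ resolvents, and we apply Lemma~\ref{lem:cost}.
\end{proof}

\subsection{Superposing safe regions: general case}\label{sec:general}

We now show that a clash yields a short way of deriving a smaller clause. This resembles the fact that unsatisfiable 2-CNF formulas have certificates made of a bounded number of implication paths~\cite{APT}.

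A \emph{shortcut} over a derivation is a sequence of clauses $C_0,\dots,C_t$ with $t\le n$, such that $C_0$ is the resolvent of two non-root nodes and each $C_{i+1}$ is the resolvent of $C_i$ and a non-root node. It thus \emph{uses} at most $n+2$ nodes and has at most $n+1$ resolvents.

\begin{lemma}[Shortcuts]\label{lem:shortcut}
If a derivation with root $(a,b)$ has a clash, then it has a shortcut that either ends in $\emptyset$, or ends in $\{a\}$ or $\{b\}$ and uses only proper nodes.
\end{lemma}

The proof, in Appendix~\ref{app:shortcut}, resolves a clash of least depth and pushes the result towards the root.

\begin{proposition}\label{prop:general}
Either $\cost(\emptyset)\le44n+9$, where $\emptyset$ is the empty clause, or every derivable clause contains the root clause of some tame derivation.
\end{proposition}

\begin{proof}
Assume that the first alternative fails. We argue by induction on derivable clauses. A target of size two is a tame derivation with one node. If $\{u\}$ is a target, then $u$ is a seed. For any seed $u$, the single node $(\bot,u)$ is a tame derivation.

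Let $E=P_0\sqcap Q_0$ be a resolvent, and let $P\subseteq P_0$ and $Q\subseteq Q_0$ be the roots of tame derivations. If $P\subseteq\At{Q_0}$, then $P\subseteq E$ and we are done; the case $Q\subseteq\At{P_0}$ is symmetric. Otherwise there are $c\in P\setminus\At Q$ and $d\in Q\setminus\At P$. So $P\parallel Q$, and $P\sqcap Q\subseteq E$.

By Lemmas~\ref{lem:cost} and~\ref{lem:improper}, the cost of $P\sqcap Q$ is at most $2(22n+4)+1=44n+9$. By our assumption, this clause therefore contains a vertex $b$. Exchanging the roles of $P$ and $Q$ if needed, assume that $b\in Q$, so that $Q=\{d,b\}$. After taking mirror images if needed, the two roots are $P=(a,c)$ and $Q=(d,b)$, where $a$ may be $\bot$.

\medskip\noindent\emph{Case 1: $a=b$ or $a\notin\At Q$.}
Then $a\ne\bot$, so both roots are proper, and $P\sqcap Q=\{b\}$. By Proposition~\ref{prop:super}, this clause has cost at most $2(6n+1)+1$. Thus $b\in E$ is a seed, and we are done.

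\medskip\noindent\emph{Case 2: $a\ne b$ and $a\in\At Q$.}
Join the two derivations under a new root $(a,b)$, which stands for $P\sqcap Q$. If the result is tame, we are done. For the remaining cases, note that the derivation of $Q$ has only proper nodes. So a set $\E$ of non-root nodes has cost at most $28n+3+|\E|$, and at most $12n+|\E|$ if all its nodes are proper.

Suppose that there is a blocked triple. Applying Remark~\ref{rmk:meet} twice gives a clause contained in the union of its three nodes and in all three attractors. This is the empty clause. Allowing for one of the three nodes to be the root, we obtained it from at most four non-root nodes with at most three resolvents. Its cost is at most $28n+10\le44n+9$, contrary to our assumption.

So there is a clash, and we take a shortcut from Lemma~\ref{lem:shortcut}. Its last clause has cost at most $28n+3+(n+2)+(n+1)\le44n+9$, so it is not empty. Hence it is $\{u\}$ for some $u\in E$, and the shortcut uses only proper nodes. Its cost is then at most $12n+(n+2)+(n+1)=14n+3$. Thus $u$ is a seed, and we are done.
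\end{proof}

The bound does not grow during this induction, because a new seed is built from proper nodes only and never depends on an earlier seed.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If the empty clause has cost at most $44n+9$, we are done, as $s\notin\At\emptyset$. Otherwise, Proposition~\ref{prop:char} gives a derivable clause $E$ with $s\notin\At E$. By Proposition~\ref{prop:general}, it contains the root clause $E'$ of a tame derivation. Then $s\notin\At{E'}$, and $\cost(E')\le22n+4$ by Lemma~\ref{lem:improper}.
\end{proof}

\section{Optimality for Adam and the memory of Eve}\label{sec:lower}

We now show that Theorem~\ref{thm:upper} is optimal up to a constant factor, and we determine the exponential growth rate of Eve's memory.

\begin{theorem}\label{thm:lower}
For every $k\ge2$, there is a game with $k$ targets of size two that Adam wins, but not with fewer than $\lfloor k/2\rfloor$ states.
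\end{theorem}

\begin{theorem}\label{thm:eve}
If Eve wins a game with $k$ targets of size at most two, then she wins with $k^2\,3^{k/3}$ states. For every $k\ge3$, there is such a game that she wins, but not with fewer than $3^{\lfloor k/3\rfloor}$ states.
\end{theorem}

Targets may be repeated. So for the lower bounds it suffices to treat $k=2m$ and $k=3m$, respectively.

\subsection{Lower bound for Adam}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a winning strategy with finite memory for Adam in the game $\G_m$ of Example~\ref{ex:ladder}. Suppose that the paths $\pi_j$ and $\pi_{j'}$, with $j<j'$, lead to the same state. Adam then reacts identically to any continuation from $v_0$.

Let Eve continue with $v_1\cdots v_j$. Then, for $i=j+1,\dots,j'$ in turn, she moves from $v_{i-1}$ to $u_i$ and on to $g_i$, as long as Adam answers with $v_i$.
\begin{itemize}
\item If Adam answers with $u_1$ at some point, Eve follows $u_1\cdots u_m$. The continuation has visited $v_1,\dots,v_j$ and all the $u_i$. Together with $\pi_j$, it meets every target.
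\item Otherwise the play reaches $v_{j'}$, and Eve follows $u_{j'+1}\cdots u_m$. The continuation has visited $v_1,\dots,v_{j'}$ and $u_{j'},\dots,u_m$. Together with $\pi_{j'}$, it meets every target.
\end{itemize}
In both cases Adam loses a play consistent with his strategy, a contradiction. So $\pi_1,\dots,\pi_m$ lead to $m$ distinct states.
\end{proof}

\subsection{Bounds for Eve}

We use the theorem of Moon and Moser~\cite{MM}: a graph with at most $k$ vertices has at most $3^{k/3}$ maximal independent sets.

\begin{proof}[Proof of Theorem~\ref{thm:eve}]
\emph{Upper bound.} If Eve wins, then the strategy in the proof of Proposition~\ref{prop:char} is winning. We count its states, the saturated sets $J$. As $E_J$ has at most two vertices, it is contained in $F_i\cup F_j$ for some $i,j\in J$, and then $E_J=E_{\{i,j\}}$. So $E_J$ takes at most $k^2$ values.

Fix one value $E$, and call a derivable clause \emph{early} if it precedes $E$ in the list. Consider the graph whose vertices are the indices $i$ such that $F_i$ contains no early clause. Join $i$ and $j$ if $F_i\cup F_j$ contains an early clause. Since clauses have at most two vertices, $F_J$ contains no early clause if and only if $J$ is an independent set of this graph. Hence every saturated set with $E_J=E$ is a maximal independent set, and there are at most $3^{k/3}$ of them.

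\medskip\noindent\emph{Lower bound.} The targets are $\{a_{j,c},b_{j,c}\}$, for $j\in[m]$ and $c\in[3]$. For each $j\in[m]$, the graph has the following vertices.
\begin{itemize}
\item Adam's vertex $e_j$ has the successors $a_{j,1},a_{j,2},a_{j,3}$.
\item Eve's vertex $a_{j,c}$ has the successors $h_{j,c}$ and $e_{j+1}$.
\item Adam's vertex $h_{j,c}$ has the two successors $a_{j,c'}$ with $c'\ne c$.
\item Eve's vertex $z_j$ has the successors $b_{j,1},b_{j,2},b_{j,3}$, each of which leads only to $z_{j+1}$.
\end{itemize}
The initial vertex is $e_1$. We put $e_{m+1}=z_1$, and $z_{m+1}$ has only a loop.

Eve wins: for each $j$, one passage through a vertex $h_{j,c}$ gives her two of the three vertices $a_{j,c}$, and she meets the remaining target when she moves from $z_j$.

Fix a winning strategy with finite memory for her. For every $f\colon[m]\to[3]$, Adam can avoid all the vertices $a_{j,f(j)}$. Against this behaviour, Eve must reach $z_1$ and then visit $b_{1,f(1)},\dots,b_{m,f(m)}$. The play after $z_1$ is determined by her state at $z_1$. So the $3^m$ functions $f$ lead to distinct states.
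\end{proof}

\section{Conclusion}

With targets of size two, Adam's worst-case memory is neither constant, as it is for singletons, nor exponential, as it is for arbitrary targets. It grows linearly with their number. Eve's memory remains exponential, with base $3^{1/3}$.

The exact values remain open. The constants $1/2$ and $88$ are far apart, and we did not optimise the second. The examples of~\cite{FH,Neider} show that the ratio $1$ is attained for $k=4,5,6$. For Eve, a factor $O(k^2)$ separates our bounds. Finally, the games $\G_m$ contain cycles, and we do not know whether Adam's memory is bounded on acyclic graphs, where three states can be necessary~\cite{Neider}.

\appendix

\section{Coordinates: proof of Lemma~\ref{lem:coord}}\label{app:coord}

For $D,E\in\T$, write $D\lhd E$ if
\[l(D)\in\At E,\qquad r(D)\notin\At E,\qquad r(E)\in\At D,\qquad l(E)\notin\At D.\]
If $D\parallel E$, then $D\lhd E$ or $E\lhd D$. Indeed, as there is no left clash, we may assume $l(D)\in\At E$. Incomparability gives $r(D)\notin\At E$. As there is no right clash, $r(E)\in\At D$. Incomparability then gives $l(E)\notin\At D$.

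Write $D\preceq E$ if $\At D\subseteq\At E$ or $D\lhd E$. This relation is total, and $D\preceq E$ implies $l(D)\in\At E$. We show that it is transitive. Suppose that $D_1\preceq D_2\preceq D_3$ and $D_1\not\preceq D_3$. Then $D_3\preceq D_1$.
\begin{itemize}
\item Suppose that $\At{D_1}\subseteq\At{D_2}$. Then $l(D_3)\in\At{D_1}\subseteq\At{D_2}$, which excludes $D_2\lhd D_3$. Hence $\At{D_1}\subseteq\At{D_2}\subseteq\At{D_3}$, a contradiction.
\item Suppose that $D_1\lhd D_2$. Then $l(D_2)\in\At{D_3}\setminus\At{D_1}$, so $D_3\lhd D_1$. In turn $l(D_1)\in\At{D_2}\setminus\At{D_3}$, so $D_2\lhd D_3$. With indices modulo $3$, we get $r(D_i)\notin\At{D_{i+1}}$ and $l(D_i)\notin\At{D_{i-1}}$ for all $i$. This is a blocked triple, a contradiction.
\end{itemize}

Let $\lambda(E)=\{l(D)\mid D\in\T,\ D\preceq E\}$ and $p(E)=|\lambda(E)|$. The sets $\lambda(E)$ form a chain, and $l(E)\in\lambda(E)\subseteq\At E$. So $p(E)\in[n]$, and $p(D)\le p(E)$ implies $l(D)\in\lambda(D)\subseteq\lambda(E)\subseteq\At E$. Moreover, $\At D\subseteq\At E$ implies $p(D)\le p(E)$.

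Define $q$ symmetrically. This proves the first item and one direction of the second. For the other direction, the two inequalities give $D\subseteq\At E$ by the first item, and hence $\At D\subseteq\At E$. \qed

\section{Shortcuts: proof of Lemma~\ref{lem:shortcut}}\label{app:shortcut}

Among all clashes, left or right, choose a pair $D_0,E_0$ that minimises the sum of the depths of its two nodes. Then $D_0\parallel E_0$. Since $a$ and $b$ belong to the attractor of every node, neither node is the root. Let $C_0=D_0\sqcap E_0$.

\paragraph{Left clash.}
In this case $C_0\subseteq\{r(D_0),r(E_0)\}$. We maintain a clause $C$, a node $D$ on the path from $D_0$ to the root, and a node $E$ on the path from $E_0$ to the root, such that
\[C\subseteq\{r(D),r(E)\}.\]
We start from $C_0,D_0,E_0$ and stop when $C\subseteq\{b\}$. At each step, one of the two nodes moves to its parent.

Suppose that $C\not\subseteq\{b\}$. We claim that, possibly after exchanging $D$ and $E$,
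\begin{equation}\label{eq:advance}
r(D)\in C\setminus\{b\}\qquad\text{and}\qquad C\subseteq\At D.
\end{equation}
This is clear if $C$ is a singleton. It is also clear if $b\in C$, because $b$ is in the attractor of every node. Otherwise $C$ consists of the two vertices $r(D),r(E)\ne b$, and it suffices to see that $D,E$ do not form a right clash. At the first step, this follows from $C_0\subseteq\At{D_0}\cap\At{E_0}$. At later steps, it follows from the minimality of the depths. This proves the claim.

By~\eqref{eq:advance}, $D$ is not the root. Let $D'$ be its parent.
\begin{itemize}
\item If $D$ is the right child of $D'$, then $r(D')=r(D)$. We replace $D$ by $D'$.
\item If $D$ is the left child, let $S=Q(D')$. By~\eqref{eq:step}, the vertex $r(D)\in C$ lies outside $\At S$, and $l(S)$ lies outside $\At D\supseteq\At C$. Hence $C\parallel S$ and
\[C\sqcap S\subseteq(C\setminus\{r(D)\})\cup\{r(S)\}\subseteq\{r(E),r(D')\}.\]
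We replace $C$ by $C\sqcap S$, and $D$ by $D'$.
\end{itemize}
The process terminates because the depths decrease. Each resolvent removes a target vertex from $\At C$, so at most $n$ resolvents follow $C_0$. We obtain a shortcut that ends in $\emptyset$ or $\{b\}$.

This shortcut uses only $D_0$, $E_0$ and right children. Right children are proper. So are $D_0$ and $E_0$, because $\bot$ cannot take part in a left clash.

\paragraph{Right clash.}
In this case $C_0\subseteq\{l(D_0),l(E_0)\}\setminus\{\bot\}$. We run the same process with left and right exchanged. The symbol $\bot$ never belongs to $C$, and the vertices $c,d$ of~\eqref{eq:step} are never $\bot$, so every step remains valid. We obtain a shortcut that ends in a subset of $\{a\}\setminus\{\bot\}$. If $a=\bot$, it ends in $\emptyset$. Otherwise all nodes of the derivation are proper. \qed

\end{document}
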